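# McKean–Vlasov equations with VMO diffusion: well-posedness and a sharp condition on the initial law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudru de Raynal and Frikha proved weak well-posedness for uniformly elliptic McKean–Vlasov equations whose diffusion matrix $a(t,x,\mu)$ is Hölder in $x$ and has a flat derivative $\frac{\delta a}{\delta m}(t,x,\mu)(y)$ that is Hölder in both $x$ and $y$. We replace Hölder continuity by vanishing mean oscillation (VMO), allow singular drifts, and require regularity of the flat derivative in only one variable. Regularity in $y$ gives well-posedness for every initial law. With regularity in $x$ only, the initial laws for which uniqueness always holds are exactly those of full upper information dimension. With neither, uniqueness can fail from a Gaussian initial law.

## 1. Introduction

We study
$$dX_t=b(t,X_t,\mu_t)\,dt+\sqrt{2a(t,X_t,\mu_t)}\,dW_t,\qquad \mu_t=\mathrm{Law}(X_t),\quad 0\le t\le T, \tag{1}$$
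in $\mathbb R^d$, with Borel coefficients. A *solution* is a weak solution with $\int_0^T|b(t,X_t,\mu_t)|^2dt<\infty$ a.s. This condition is automatic for bounded $b$. Uniqueness means uniqueness in law, and $\|\cdot\|$ is the total variation norm.

### Known results

- Chaudru de Raynal and Frikha [CF] prove well-posedness when $b$ is bounded and Lipschitz in total variation, and $a$ is uniformly elliptic and Hölder in $x$, with a bounded flat derivative that is Hölder in $(x,y)$.
- Zhao [Z] allows drifts in $L^q_tL^p_x$ with $d/p+2/q<1$, keeping Hölder hypotheses on the diffusion and its flat derivative. He also shows by example that a bounded flat derivative does not give uniqueness.
- Pascucci and Rondelli [PR] treat coefficients that are Hölder in $x$ and Lipschitz in $\mu$ for a dual Hölder norm.
- Huang and Wang [HW] treat diffusion coefficients that are Sobolev in $x$ and Wasserstein–Lipschitz in $\mu$.
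- Huang, Ren and Wang [HRW] allow the distance dual to an arbitrary concave modulus of continuity. They require $a$ to be Hölder and Sobolev in $x$, and $\operatorname{div}_x a$ to be Lipschitz in $\mu$ as well.

All these results need Hölder or Sobolev regularity in $x$, and continuity in $y$ of any interaction kernel in the diffusion. For ordinary diffusions, continuity [SV] or VMO [K1] is enough.

### Hypotheses

Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing with $\omega(0+)=0$. No rate is assumed. Writing $\psi_B$ for the mean of $\psi$ over a ball $B$, set
$$\|\psi\|_\omega=\sup|\psi|+\sup_{x,\ 0<R\le1}\frac{|\psi-\psi_{B(x,R)}|_{B(x,R)}}{\omega(R)}.$$
For a finite signed measure $\eta$, set
$$|\eta|_\omega=\sup\Big\{\int\psi\,d\eta:\ \psi\text{ continuous},\ \|\psi\|_\omega\le1\Big\}\le\|\eta\|.$$
Convolution with a probability measure does not increase $\|\psi\|_\omega$. So if $\eta$ is absolutely continuous, the supremum may be taken over Borel $\psi$.

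Fix $\Lambda,L\ge1$, exponents $p,q\in(2,\infty)$ with $d/p+2/q<1$, and $\ell\in L^q(0,T)$. Put $\|f\|_{\rm ul}=\sup_z\|f\|_{L^p(B(z,1))}$. Below, the inequalities involving two measures are required only for absolutely continuous $\mu,\nu$.

**(A)** The matrix $a$ is symmetric, $\Lambda^{-1}I\le a\le\Lambda I$, and $\|a(t,\cdot,\mu)\|_\omega\le L$. Moreover
$$\|b(t,\cdot,\mu)\|_{\rm ul}\le\ell(t),\qquad \|b(t,\cdot,\mu)-b(t,\cdot,\nu)\|_{\rm ul}\le\ell(t)\|\mu-\nu\|.$$

We add one of the following two conditions.

**(Y)** $\ \sup_x|a(t,x,\mu)-a(t,x,\nu)|\le L\,|\mu-\nu|_\omega$.

**(X)** $\ \|a(t,\cdot,\mu)-a(t,\cdot,\nu)\|_\omega\le L\,\|\mu-\nu\|$.

If $a$ has a bounded flat derivative, (Y) holds when the derivative is uniformly VMO in $y$, and (X) holds when it is uniformly VMO in $x$. The hypotheses of [CF] imply (A), (X) and (Y), with $\omega$ a power.

### Results

**Theorem 1.** Under (A) and (Y), equation (1) has a unique solution for every initial law. Any two solutions satisfy $\int_0^T\|\mu^1_t-\mu^2_t\|\,dt\le C\|\mu_0^1-\mu_0^2\|$.

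Let $g_t$ be the kernel of $e^{t\Delta}$. For a probability measure $\mu$ define
$$J_\mu(t)=2t\int\frac{|\nabla g_t*\mu|^2}{g_t*\mu},\qquad \operatorname{codim}\mu=\liminf_{t\downarrow0}\frac1{\log(1/t)}\int_t^1J_\mu(s)\frac{ds}s .$$
Lemma 9 shows that $\operatorname{codim}\mu=0$ for every absolutely continuous $\mu$. It also shows that, if $\xi\sim\mu$ has a finite second moment, then
$$\operatorname{codim}\mu=d-\limsup_{n\to\infty}\frac{H(\lfloor n\xi\rfloor)}{\log n}. \tag{2}$$
Here $H$ is Shannon entropy, so the limsup is Rényi's upper information dimension.

**Theorem 2.** Assume (A) and (X).

(a) Equation (1) has a solution for every initial law.

(b) Two solutions with the same marginal at a time $t_0>0$ have the same marginals on $[t_0,T]$.

(c) There is $\delta_0=\delta_0(d,\Lambda,L,p,q)>0$ such that the solution is unique whenever $\operatorname{codim}\mu_0\le\delta_0$.

**Theorem 3.** (a) If $\operatorname{codim}\mu_0>0$, uniqueness from $\mu_0$ fails for some coefficients satisfying (A) and (X). One can take $b=0$ and $a(t,\mu)=F(\int\psi(t,y)\mu(dy))I$, with $F$ smooth and $\psi$ bounded.

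(b) Uniqueness from a Gaussian law fails for some coefficients satisfying (A), with $b=0$, such that $a$ has bounded $x$-derivatives of all orders and a bounded flat derivative.

**Corollary 4.** Uniqueness from $\mu_0$ holds for all coefficients satisfying (A) and (X), with arbitrary constants, if and only if $\operatorname{codim}\mu_0=0$.

This class contains singular laws. An example is a random point of $[0,1]^d$ whose binary digits are independent and fair, except that the digits in square positions are $0$.

**Example.** Let $a=\frac12\sigma\sigma^\top$ be uniformly elliptic, with $\sigma=\int\Sigma(t,x,y)\mu(dy)$. Let $b=\int B(t,x-y)\mu(dy)$ with $B\in L^q_tL^p_x$.

- If $\Sigma$ is bounded and uniformly VMO in each of $x$ and $y$, then (1) is well posed for all initial laws. For kernels $\Sigma(t,x-y)$, this replaces the class $C^\alpha$ of [Z] by $L^\infty\cap\mathrm{VMO}$.
- If $\Sigma$ is bounded, uniformly VMO in $x$ and *only measurable in $y$*, then (1) is well posed for all absolutely continuous initial laws. To our knowledge this is new even when $\Sigma$ is smooth in $x$.

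We do not treat the linearly growing drifts, or the unbounded Wasserstein and weighted variation distances, that are allowed in some of [Z, HW, HRW].

**Method.** Heat kernel bounds are unavailable, since the law at a fixed time can be singular even for continuous $a(t,x)$ [FK]. We use maximal $L^p$ regularity instead. It bounds the $L^1$ time average of the distance between two flows by a higher $L^r$ average of the distance between their coefficients. This loss of integrability prevents a direct fixed point argument. We remove it by combining the contraction of total variation under Markov kernels with a level-set lemma (Lemma 8).

**Notation.** The *data* are $d,T,\Lambda,L,\omega,p,q,\|\ell\|_q$. In Sections 2–6, constants $C$ depend only on the data. The symbol $\varepsilon(h)$ denotes a positive nondecreasing function, depending only on the data, with $\varepsilon(0+)=0$. Both may change from line to line. For an interval $I$ we write
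$$[\varphi]_{k,I}=\Big(\frac1{|I|}\int_I|\varphi(t)|^k\,dt\Big)^{1/k}.$$

## 2. Linear diffusions

Let $\mathcal C$ be the class of pairs $(a,b)$ that do not depend on $\mu$ and satisfy (A). We use the following theorem of Krylov [K1, K2], extended to all exponents by Dong and Kim [DK].

**Maximal regularity.** Let $p',q'\in(1,\infty)$. Let $a(t,y)$ be symmetric and measurable, with $\Lambda^{-1}I\le a\le\Lambda I$ and $\|a(t,\cdot)\|_\omega\le L$. Let $c_0,c_1$ be bounded and measurable. For each $f\in L^{q'}(0,1;L^{p'}(\mathbb R^d))$, the problem
$$\partial_tu+a:\nabla^2u+c_1\cdot\nabla u+c_0u=-f,\qquad u(1)=0,$$
has a unique solution with $u,\nabla u,\nabla^2u,\partial_tu$ in that space. Their norms are at most a constant times the norm of $f$. The constant depends only on $d,p',q',\Lambda,L,\omega$ and the bounds for $c_0,c_1$.

Let $w(y)=c\,e^{-\sqrt{1+|y|^2}}$ be a probability density. Define
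$$E(p',q')=L^{q'}(0,1;L^{p'}(w\,dy)),$$
$$W(p',q')=\{u:\ u,\nabla u,\nabla^2u,\partial_tu\in E(p',q'),\ u(1)=0\}.$$
The substitution $v=w^{1/p'}u$ only creates bounded lower-order terms. Hence $\partial_t+a:\nabla^2$ maps $W(p',q')$ isomorphically onto $E(p',q')$, with a uniformly bounded inverse.

The parabolic trace theorem gives $\sup_t\|v(t)\|_{W^{\sigma,p'}}\le C\|u\|_{W(p',q')}$ for $\sigma<2-2/q'$. In particular,
$$|u(0,0)|\le C\|u\|_{W(p',q')}\qquad\text{if } d/p'+2/q'<2. \tag{3}$$

Fix $r=r(d,p,q)\ge p$ so large that the exponents
$$\frac1{p_j}=\frac1p+\frac jr,\qquad \frac1{q_j}=\frac1q+\frac jr,\qquad j=0,1,2,$$
satisfy $p_j,q_j>2$ and $d/p_j+2/q_j<1$. Write $E_j,W_j$ for the corresponding spaces, which increase with $j$. For a function $c(t,y)$ and a vector field $\beta(y)$ we have
$$\|cf\|_{E_{j+1}}\le\|c\|_{E(r,r)}\|f\|_{E_j},\qquad \|\beta\cdot\nabla u(t)\|_{L^{p_j}(w)}\le C\|\beta\|_{\rm ul}\|u\|_{W_j}. \tag{4}$$
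The first inequality is Hölder's. For the second, choose $1+d/p_j<\sigma<2-2/q_j$, use $W^{\sigma,p_j}\subset C^1$ on each unit cube, and sum the $p_j$-th powers.

Given $I=[s,s+h]\subset[0,T]$ with $h\le1$, and $x\in\mathbb R^d$, we rescale by
$$f^h(t,y)=f(s+ht,x+\sqrt h\,y),\qquad \mathcal L=a^h:\nabla^2+\sqrt h\,b^h\cdot\nabla .$$
For $(a,b)\in\mathcal C$ we have $\|a^h(t)\|_\omega\le L$ and
$$\|\sqrt h\,b^h(t)\|_{\rm ul}\le\ell_h(t):=h^{\frac12-\frac d{2p}}\ell(s+ht),\qquad \|\ell_h\|_{L^q(0,1)}\le\varepsilon(h). \tag{5}$$

**Lemma 5.** For $(a,b)\in\mathcal C$, the linear equation has a unique solution from every initial time and law. It is Markov, with kernels $P_{s,t}$. Its marginals are weakly continuous in time, and absolutely continuous at almost every time.

There is $h_0>0$, depending only on the data, with the following property. For $h\le h_0$ and $j=0,1,2$, the operator $-(\partial_t+\mathcal L):W_j\to E_j$ has an inverse $G$ of norm at most $C$. For bounded Borel $f$,
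$$\frac1h\int_I\int f(t,y)P_{s,t}(x,dy)\,dt=Gf^h(0,0). \tag{6}$$

*Proof.* By (4) and (5), the drift term has norm at most $\varepsilon(h)$ from $W_j$ to $E_j$. So $G$ exists by a Neumann series. The inverses for different $j$ agree because the spaces are nested.

For $b=0$, well-posedness and the Markov property are known [K1; SV, Ch. 6]. The Itô–Krylov formula [K3] gives (6) for compactly supported $f$. By (3) and monotone convergence, the rescaled driftless process $Y$ then satisfies
$$\mathbb E\int_0^1|f(t,Y_t)|^2dt\le C\|f^2\|_{E(p_j/2,q_j/2)}=C\|f\|_{E_j}^2. \tag{7}$$
Take $f=\sqrt h\,|b^h|$. By (5), the driftless process satisfies $\mathbb E\int_s^{s+h}|b(t,X_t)|^2dt\le\varepsilon(h)$, uniformly in its starting point. By Khasminskii's lemma, $\int|b|^2dt$ has all exponential moments, with uniform bounds.

Girsanov's theorem therefore produces a Markov solution with drift $b$, and the Girsanov density is bounded in $L^2$. For uniqueness, stop any solution when $\int|b|^2dt$ reaches $n$, remove the drift by Girsanov's theorem, and let $n\to\infty$.

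By (7) and Cauchy–Schwarz, the rescaled process with drift satisfies $\mathbb E\int_0^1|f(t,Y_t)|dt\le C\|f\|_{E_j}$. This gives absolute continuity at almost every time. It also shows that both sides of Itô's identity
$$u(0,0)=-\mathbb E\int_0^1(\partial_t+\mathcal L)u(t,Y_t)\,dt,\qquad u\in C_c^\infty([0,1)\times\mathbb R^d),$$
are continuous on $W_j$. By density the identity holds for $u=Gf^h$, which is (6). ∎

**Lemma 6.** After decreasing $h_0$, there is $K=K(h)\ge1$, with $K(h)\to\infty$ as $h\to0$, such that for $h\le h_0$ and $|x-z|\le K\sqrt h$,
$$\|\psi(x+\sqrt h\,\cdot)-\psi_{B(z,\sqrt h)}\|_{L^r(w)}\le\varepsilon(h)\|\psi\|_\omega .$$

*Proof.* Let $\|\psi\|_\omega=1$. Let $R=K+1$ tend to infinity so slowly that $R\sqrt h\le1$ and $R^{2d}\omega(R\sqrt h)\to0$. Since $B(z,\sqrt h)\subset B(x,R\sqrt h)$, the function inside the norm has mean absolute value at most $(1+R^d)\omega(R\sqrt h)$ on $B(0,R)$. Its $L^1(w)$ norm is therefore at most $CR^{2d}\omega(R\sqrt h)+2\int_{|y|>R}w$, which tends to $0$. The function is bounded by $2$, so its $L^r(w)$ norm tends to $0$ as well. ∎

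## 3. Estimates at one time scale

For a probability measure $\nu$, put
$$\theta_\nu(t)=\sqrt t\,\|\nabla g_t*\nu\|_{L^1}\le\sqrt t\,\|\nabla g_t\|_{L^1}\le\sqrt{d/2}.$$

Let $(a^i,b^i)\in\mathcal C$ for $i=1,2$, and let $I=[s,s+h]$ with $h\le h_0$. Suppose that bounded measurable functions $\alpha,\beta\ge0$ satisfy, for a.e. $t\in I$,
$$\sup_x|a^1-a^2|(t,x)\le\alpha(t),\qquad \|(b^1-b^2)(t)\|_{\rm ul}\le\ell(t)\beta(t).$$
Put $Q_t=P^1_{s,t}-P^2_{s,t}$. Let $\bar P^{i,z}$ be the Gaussian transition kernels of the pair $(\bar a^i_z,0)\in\mathcal C$, where $\bar a^i_z(t)=a^i(t,\cdot)_{B(z,\sqrt h)}$.

**Proposition 7.** Let $\nu$ be a probability measure and $\eta$ a finite signed measure. With all averages taken over $t\in I$:

(a) $\big[\|\nu Q_t\|\big]_1\le C[\alpha]_r+\varepsilon(h)[\beta]_r$.

(b) $\big[|\nu Q_t|_\omega\big]_1\le\varepsilon(h)([\alpha]_r+[\beta]_r)$.

(c) $\big[(|\eta P^1_{s,t}|_\omega-|\eta|_\omega)^+\big]_1\le\varepsilon(h)\|\eta\|$.

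(d) $\big[\|(P^1_{s,t}-\bar P^{1,x}_{s,t})(x,\cdot)\|\big]_1\le\varepsilon(h)$ for every $x$.

(e) Suppose also that $\|(a^1-a^2)(t)\|_\omega\le\alpha(t)$ a.e. and $\beta=\alpha$. Then, with $C_0=C_0(d,\Lambda)$,
$$\|\nu Q_t\|\le C_0\,\theta_\nu\Big(\frac{t-s}{2\Lambda}\Big)\frac1{t-s}\int_s^t\alpha\ +\ e(t),\qquad [e]_1\le\varepsilon(h)[\alpha]_r .$$

*Proof.* Each of $\|\cdot\|$ and $|\cdot|_\omega$ is a supremum over a countable family of continuous test functions, by separability for locally uniform convergence. So the time average of either norm can be computed by testing against Borel functions $f(t,y)$ with $f(t,\cdot)$ in the relevant family. We use this together with (6).

(a) It suffices to treat $\nu=\delta_x$. Rescale at $x$ and put $\mathcal D=\mathcal L^1-\mathcal L^2$. The resolvent identity, (4) and (5) give
$$G^1-G^2=G^2\mathcal DG^1,\qquad \|\mathcal D\|_{W_j\to E_{j+1}}\le C[\alpha]_r+\varepsilon(h)[\beta]_r\quad(j=0,1).$$
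By (3),
$$|(G^1-G^2)f^h(0,0)|\le\big(C[\alpha]_r+\varepsilon(h)[\beta]_r\big)\|f^h\|_{E_0}. \tag{8}$$
If $|f|\le1$, then $\|f^h\|_{E_0}\le1$, and (a) follows.

(b) Let $\|f(t,\cdot)\|_\omega\le1$. Since $Q_t$ annihilates constants, we may replace $f$ by $\tilde f=f-f(t,\cdot)_{B(x,\sqrt h)}$. Lemma 6 gives $\|\tilde f^h\|_{E_0}\le\varepsilon(h)$. Now apply (8).

(c) Let $U(x,\cdot)$ be the uniform law on $B(x,\sqrt h)$. The bound $|G^1\tilde f^h(0,0)|\le\varepsilon(h)$ says that
$$\big[|P^1_{s,t}(x,\cdot)-U(x,\cdot)|_\omega\big]_1\le\varepsilon(h).$$
Since $U$ is a convolution, $|\eta U|_\omega\le|\eta|_\omega$. Integrating the last display against $|\eta|(dx)$ proves (c).

(d) Let $|x-z|\le K\sqrt h$. Let bars denote the operators of the pairs $(\bar a^i_z,0)$, rescaled at $x$. Lemma 6, (4) and (5) give $\|\mathcal L^i-\bar{\mathcal L}^i\|_{W_j\to E_{j+1}}\le\varepsilon(h)$. Hence
$$\|G^i-\bar G^i\|_{E_j\to W_{j+1}}\le\varepsilon(h),\qquad j=0,1. \tag{9}$$
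The case $z=x$ gives (d).

(e) Under the extra hypothesis, Lemma 6 also gives $\|\mathcal D-\bar{\mathcal D}\|_{W_0\to E_1}\le\varepsilon(h)[\alpha]_r$. We have
$$(G^1-G^2)-(\bar G^1-\bar G^2)=(G^2-\bar G^2)\mathcal DG^1+\bar G^2(\mathcal D-\bar{\mathcal D})G^1+\bar G^2\bar{\mathcal D}(G^1-\bar G^1).$$
By (9), each term has norm at most $\varepsilon(h)[\alpha]_r$ from $E_0$ to $W_2$. With $\bar Q^z_t=\bar P^{1,z}_{s,t}-\bar P^{2,z}_{s,t}$, we obtain
$$\big[\|(Q_t-\bar Q_t^z)(x,\cdot)\|\big]_1\le\varepsilon(h)[\alpha]_r\qquad\text{if }|x-z|\le K\sqrt h. \tag{10}$$

Let $\chi$ be a smooth probability density supported in $B(0,K\sqrt h)$, with $\|\nabla\chi\|_{L^1}\le C/(K\sqrt h)$. Put $\nu_z(dx)=\chi(x-z)\nu(dx)$, so that $\nu=\int\nu_z\,dz$. By (10),
$$\|\nu Q_t\|\le\int\|\nu_z\bar Q^z_t\|\,dz+e_1(t),\qquad [e_1]_1\le\varepsilon(h)[\alpha]_r .$$

Let $\gamma_A$ be the centred Gaussian density with covariance $2A$, and let $\sigma=(t-s)/(2\Lambda)$. The kernel $\bar Q_t^z$ is convolution with $\gamma_{A_1}-\gamma_{A_2}$, where $A_i=\int_s^t\bar a^i_z\ge2\sigma I$ and $|A_1-A_2|\le\int_s^t\alpha$. Along the segment from $A_2$ to $A_1$, the derivative of $\gamma_A$ is $(A_1-A_2):\nabla^2\gamma_A$. Write $\gamma_A=\gamma_{A-\sigma I}*g_\sigma$ and put one derivative on each factor. This gives
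$$\|\nu_z\bar Q_t^z\|\le C_d\,\sigma^{-1/2}\,\|\nabla g_\sigma*\nu_z\|_{L^1}\int_s^t\alpha .$$
Next,
$$\nabla g_\sigma*\nu_z(y)=\chi(y-z)\,\nabla g_\sigma*\nu(y)+\int\nabla g_\sigma(y-x)\big(\chi(x-z)-\chi(y-z)\big)\nu(dx).$$
Integrate in $y$ and $z$, and use $\int|y||\nabla g_\sigma(y)|dy=d$:
$$\int\|\nabla g_\sigma*\nu_z\|_{L^1}dz\le\sigma^{-1/2}\theta_\nu(\sigma)+d\|\nabla\chi\|_{L^1}\le\sigma^{-1/2}\big(\theta_\nu(\sigma)+C/K\big).$$
This gives the inequality in (e) with $e(t)=e_1(t)+CK^{-1}(t-s)^{-1}\int_s^t\alpha$. Finally, $(t-s)^{-1}\int_s^t\alpha\le(h/(t-s))^{1/r}[\alpha]_r$, whose average is at most $C[\alpha]_r$. Since $K\to\infty$, the bound on $[e]_1$ follows. ∎

## 4. Removing the loss of integrability

The next lemma combines F. Riesz's rising sun decomposition with an integration over levels, as in the Garsia–Neveu lemma. Put $m=r+1$.

**Lemma 8.** Let $N\ge0$ be bounded and lower semicontinuous on $I_0=[t_0,t_1]$, and let $\varphi\ge0$ be bounded and measurable. Suppose that every $I=[s,s']\subset I_0$ satisfies
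$$\big[(N-N(s))^+\big]_{1,I}\le\frac{N(s)}{4r}+[\varphi]_{r,I}.$$
Then
$$[N]_{m,I_0}\le C_r\big(N(t_0)+[\varphi]_{m,I_0}\big),$$
where $C_r\ge1$ depends only on $r$.

*Proof.* Rescale so that $|I_0|=1$. For $\lambda>N(t_0)$, the set $U_\lambda=\{N>\lambda\}$ is relatively open and does not contain $t_0$. Each component $I$ of $U_\lambda$ therefore has a left endpoint $s$ with $N(s)\le\lambda$. Also
$$[\varphi]_{r,I}\le\frac\lambda{4r}+\Big(\frac{4r}\lambda\Big)^{r-1}[\varphi]_{r,I}^r .$$
Applying the hypothesis to each component and summing gives
$$\int(N-\lambda)^+\le\frac\lambda{2r}|U_\lambda|+\Big(\frac{4r}\lambda\Big)^{r-1}\int_{U_\lambda}\varphi^r .$$
For $\lambda\le N(t_0)$, bound the left side by $\int N$. Multiply by $\lambda^{r-1}$ and integrate over $\lambda>0$:
$$\frac1{rm}\int N^m\le\frac1{2rm}\int N^m+(4r)^{r-1}\int\varphi^rN+\frac{N(t_0)^r}r\int N .$$
Absorb the first term on the right and apply Hölder's inequality. We get
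$$\|N\|_m^r\le2rm(4r)^{r-1}\|\varphi\|_m^r+2mN(t_0)^r.\qquad∎$$

## 5. Proof of Theorem 1

For $I_0=[t_0,t_1]$, let $\mathcal M$ be the set of $\rho\in L^1(I_0\times\mathbb R^d)$ such that $\rho_t$ is a probability density for a.e. $t$. Given a law at time $t_0$, let $\Gamma\rho$ be the marginal flow of the linear equation with coefficients $a(t,x,\rho_t)$ and $b(t,x,\rho_t)$. By Lemma 5, $\Gamma$ maps $\mathcal M$ into itself, and its fixed points correspond bijectively to the laws of solutions of (1) on $I_0$.

Suppose $|I_0|\le\tau\le h_0$. Put $\kappa=\sqrt{\varepsilon(\tau)}$, with $\varepsilon$ from Proposition 7. Take $\rho^1,\rho^2\in\mathcal M$, and let $\mu^1,\mu^2$ be the resulting linear flows, possibly with different laws at $t_0$. Set $\eta_t=\mu_t^1-\mu_t^2$ and
$$N(t)=|\eta_t|_\omega+\kappa\|\eta_t\|,\qquad n(t)=|\rho^1_t-\rho^2_t|_\omega+\kappa\|\rho^1_t-\rho^2_t\|.$$
The function $N$ is lower semicontinuous because $\eta$ is weakly continuous. By (A) and (Y), Proposition 7 applies with $\alpha=Ln$ and $\beta=n/\kappa$. The Markov property gives
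$$\eta_t=\eta_sP^1_{s,t}+\mu_s^2(P^1_{s,t}-P^2_{s,t}),\qquad \|\eta_sP^1_{s,t}\|\le\|\eta_s\|. \tag{11}$$
So, provided $\kappa\le1$, parts (a)–(c) of Proposition 7 give on every $I=[s,s']\subset I_0$
$$\begin{aligned}\big[(N-N(s))^+\big]_{1,I}&\le\kappa^2\|\eta_s\|+\kappa^2\big([\alpha]_r+[\beta]_r\big)+\kappa\big(C[\alpha]_r+\kappa^2[\beta]_r\big)\\&\le\kappa N(s)+C'\kappa\,[n]_{r,I},\end{aligned}$$
where $C'$ depends only on the data. Fix $\tau$ so small that $\kappa\le1/(4r)$ and $C_rC'\kappa\le1/2$. Lemma 8 gives
$$[N]_{m,I_0}\le C_rN(t_0)+\tfrac12[n]_{m,I_0}. \tag{12}$$

The metric $[n]_{m,I_0}$ on $\mathcal M$ is equivalent to that of $L^m(I_0;L^1)$, so it is complete. For a fixed initial law, (12) says that $\Gamma$ is a contraction. Since $\tau$ depends only on the data, we obtain a unique marginal flow on successive intervals covering $[0,T]$. Lemma 5 then gives existence and uniqueness in law.

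For two solutions we have $n=N$, so (12) gives $[N]_{m,I_0}\le2C_rN(t_0)$. Cut $[0,T]$ into equal intervals $I_1,I_2,\dots$ of length at most $\tau/2$. Then $\int_{I_1}N\le CN(0)$, and averaging over $t_0\in I_j$ gives $\int_{I_{j+1}}N\le C\int_{I_j}N$. This proves the stability estimate. ∎

## 6. Proof of Theorem 2

Formula (2) is essentially known [GS, WV]. We include the short argument.

**Lemma 9.** For every probability measure $\mu$,
$$2\theta_\mu^2\le J_\mu\le\min\{d,\ C_d\,\theta_\mu^{2/3}\}.$$
If $\mu$ is absolutely continuous, then $\operatorname{codim}\mu=0$. If $\mu$ has a finite second moment, then (2) holds.

*Proof.* Let $Y=\xi+\sqrt{2t}\,Z$, with $\xi\sim\mu$ and $Z$ an independent standard Gaussian vector. Put
$$S=\sqrt{2t}\,\nabla\log(g_t*\mu)(Y)=-\mathbb E[Z\mid Y].$$
Then $\mathbb E|S|=\sqrt2\,\theta_\mu(t)$ and $\mathbb E|S|^2=J_\mu(t)$. The inequalities follow from Jensen's inequality and $\mathbb E|S|^2\le(\mathbb E|S|)^{2/3}(\mathbb E|Z|^4)^{1/3}$.

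If $\mu$ has a density, approximating it in $L^1$ by $W^{1,1}$ functions shows that $\theta_\mu(t)\to0$ as $t\to0$. Hence $J_\mu(t)\to0$.

For (2), let $\mathsf h$ denote differential entropy, and put $V=\lfloor\xi/\sqrt t\rfloor$ and $Y'=Y/\sqrt t$. Then
$$\mathsf h(Y')=H(V)+\mathsf h(Y'\mid V)-H(V\mid Y').$$
Here $\mathsf h(\sqrt2Z)\le\mathsf h(Y'\mid V)\le\mathsf h(Y'-V)$ and $0\le H(V\mid Y')\le H(V-\lfloor Y'\rfloor)$. Both upper bounds are at most a constant depending on $d$, since the variables involved have bounded second moments. Thus $\mathsf h(g_t*\mu)=H(V)+\frac d2\log t+O(1)$. De Bruijn's identity $\frac d{dt}\mathsf h(g_t*\mu)=J_\mu(t)/(2t)$ now gives
$$\int_t^1J_\mu(s)\frac{ds}s=d\log\frac1t-2H(V)+O(1),$$
which implies (2). ∎

### Part (a): existence

It suffices to find a fixed point of $\Gamma$ on an interval $I_0$ of length at most $h_0$, for an arbitrary initial law. The set $\mathcal M$ is closed and convex in $L^1(I_0\times\mathbb R^d)$. The map $\Gamma$ is continuous by Proposition 7(a) and the bound $\|\rho^1_t-\rho^2_t\|\le2$. By Schauder's theorem, it remains to show that $\Gamma\mathcal M$ is relatively compact.

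Apply (6) to the indicator of $\{|y-x|>R\}$. This shows that $\Gamma\mathcal M$ has uniformly small tails in space.

Now cut $I_0$ into intervals $[s,s+h]$ of a common length $h$. By Proposition 7(d), a flow $\mu=\Gamma\rho$ lies within $\varepsilon(h)$, in $L^1$, of the flow defined on each piece by
$$\tilde\mu_t=\int\mu_s(dx)\,\bar P^{x}_{s,t}(x,\cdot).$$
These Gaussian mixtures satisfy $\|\nabla\tilde\mu_t\|_{L^1}\le C(t-s)^{-1/2}$ and $\|\partial_t\tilde\mu_t\|_{L^1}\le C(t-s)^{-1}$. Short time intervals after the grid points carry uniformly little mass. By Rellich's theorem, for fixed $h$ the flows $\tilde\mu$ form a relatively compact subset of $L^1(I_0\times B(0,R))$, for every $R$. Letting $h\to0$ and $R\to\infty$ shows that $\Gamma\mathcal M$ is totally bounded.

### Part (b): no branching at positive times

Let $\mu^1,\mu^2$ be the flows of two solutions, and let $(a^i,b^i)\in\mathcal C$ be the coefficients frozen along them. Put $D(t)=\|\mu_t^1-\mu_t^2\|$, which is lower semicontinuous.

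We claim that there are an integer $k=k(d,\Lambda,L,r)$ and a number $h_1>0$ such that
$$[D]_{m,[t_0,t_0+\tau]}\le2C_rD(t_0)\qquad\text{if }0<\tau\le\min\{t_0/k,\ h_1,\ T-t_0\}. \tag{13}$$

Let $I=[s,s+h]\subset[t_0,t_0+\tau]$. We apply Proposition 7(e) on the longer interval $[s-kh,s+h]$, with $\nu=\mu^2_{s-kh}$. The second pair of coefficients is $(a^2,b^2)$. The first pair equals $(a^2,b^2)$ before time $s$ and $(a^1,b^1)$ afterwards. By (A) and (X) we may take $\alpha=LD\mathbf 1_I$. For $t\in I$ we obtain
$$\|\mu_s^2(P^1_{s,t}-P^2_{s,t})\|\le\frac{C_0\sqrt d\,L}k[D]_{1,I}+e(t),$$
$$[e]_{1,I}\le(k+1)\,\varepsilon((k+1)h)\,L\,[D]_{r,I}.$$
Choose $k\ge4C_rC_0\sqrt d\,L$. Then choose $h_1\le h_0/(k+1)$ with $(k+1)\varepsilon((k+1)h_1)L\le1/(4C_r)$. By (11),
$$\big[(D-D(s))^+\big]_{1,I}\le\frac1{2C_r}[D]_{r,I}.$$
Lemma 8, with $\varphi=D/(2C_r)$, proves (13).

Suppose $D(t_0)=0$ for some $t_0>0$. By (13) and weak continuity of the flows, $D=0$ on $[t_0,t_0+\tau]$. Finitely many repetitions reach $T$, which proves (b).

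### Part (c): the initial time

Suppose both solutions start from $\mu_0$. We iterate over dyadic scales, in the spirit of Nagumo's uniqueness criterion for ordinary differential equations. Let $h\le\min\{h_1,T/3\}$.

*A reverse Hölder inequality.* Cut $[h/2,2h]$ into $6k$ consecutive intervals $I_1,\dots,I_{6k}$ of length $h/(4k)$. Apply (13) with $\tau=h/(2k)$ and $t_0\in I_j$. Since $I_{j+1}\subset[t_0,t_0+\tau]$, averaging over $t_0$ gives $[D]_{r,I_{j+1}}\le4C_r[D]_{1,I_j}$. Hence
$$[D]_{r,[h,2h]}\le C_1[D]_{1,[h/2,h]},\qquad C_1=2k(4C_r)^{6k}. \tag{14}$$

*A recursion.* Put
$$M(h)=[D]_{r,[0,h]}\le2,\qquad \Theta(h)=\frac2h\int_{h/2}^h\theta_{\mu_0}\Big(\frac t{2\Lambda}\Big)dt .$$
Proposition 7(e) on $[0,h]$, with $\nu=\mu_0$ and $\alpha=LD$, gives
$$[D]_{1,[h/2,h]}\le2L\big(C_0\Theta(h)+\varepsilon(h)\big)M(h).$$
Combine this with (14). Since $r\ge2$ and $\Theta\le\sqrt d$, we get
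$$M(2h)^r=\tfrac12M(h)^r+\tfrac12[D]^r_{r,[h,2h]}\le\big(\tfrac12+C_2\Theta(h)^2+\varepsilon(h)\big)M(h)^r,$$
where $C_2$ depends only on $d,\Lambda,L,r$.

*Iteration.* Fix a small $t_*>0$ and put $t_j=2^{-j}t_*$. By the recursion and the inequality of arithmetic and geometric means,
$$M(t_*)^r\le2^r\Big(\frac12+\frac1n\sum_{j=1}^n\big(C_2\Theta(t_j)^2+\varepsilon(t_j)\big)\Big)^n. \tag{15}$$
Cauchy–Schwarz and Lemma 9 give
$$\Theta(h)^2\le\int_{h/(4\Lambda)}^{h/(2\Lambda)}J_{\mu_0}(s)\frac{ds}s .$$
Since $J_{\mu_0}$ is bounded, the liminf defining the codimension may be taken along any geometric sequence. Therefore
$$\liminf_{n\to\infty}\frac1n\sum_{j=1}^n\Theta(t_j)^2\le(\log2)\operatorname{codim}\mu_0 .$$
Set $\delta_0=1/(2C_2)$. If $\operatorname{codim}\mu_0\le\delta_0$, the right side of (15) tends to $0$ along a subsequence. So $D=0$ on $[0,t_*]$, and then on $[0,T]$ by part (b). Lemma 5 gives uniqueness in law. ∎

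## 7. Proof of Theorem 3

### Part (a)

Write
$$\rho_t=g_t*\mu_0,\qquad \Phi(t,v)=\|\rho_{t+v}-\rho_t\|_{L^1},\qquad \vartheta(t)=\theta_{\mu_0}(2t)/\sqrt d\in(0,1].$$
The function $\Phi$ is continuous for $t>0$ and $v\ge0$, and Lipschitz in $v$ with constant $C_d/t$. We first show that
$$\Phi(t,v)\ge\frac{\vartheta(t)^3}{10}\,\frac vt\qquad(0<v\le t). \tag{16}$$
The heat semigroup contracts $L^1$, so $\Phi(t,nv)\le n\Phi(t,v)$ for integers $n\ge1$. From
$$\nabla\rho_{2t}=\nabla\rho_{2t+nv}+\nabla g_t*(\rho_t-\rho_{t+nv})$$
we obtain $\vartheta(t)\le(t/(nv))^{1/2}+n\Phi(t,v)$. The choice $n=\lceil4t/(\vartheta^2v)\rceil\le5t/(\vartheta^2v)$ gives (16).

By Lemma 9, $\vartheta(t)^3\ge c_dJ_{\mu_0}(2t)^{9/2}$. Since $\operatorname{codim}\mu_0>0$, Jensen's inequality gives
$$\liminf_{t\to0}\frac1{\log(1/t)}\int_t^T\vartheta(s)^3\frac{ds}s>0 .$$
We can therefore fix $A\ge1$ so large that
$$c_*:=\inf_{0<t\le T}\int_t^T\big(A\vartheta(s)^3-1\big)\frac{ds}s>-\infty .$$

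Consider the differential equation
$$v'=\min\{1,\ 10A\,\Phi(t,v)\}. \tag{17}$$
For $0<\delta<T$, let $v_\delta(t)=t$ on $[0,\delta]$, and let $v_\delta$ solve (17) afterwards. Then $y(t)=v_\delta(t)/t$ lies in $(0,1]$. Wherever $y<1/A$, (16) gives
$$(\log y)'\ge\frac{A\vartheta^3-1}t .$$
Integrating from the last time at which $y\ge1/A$ gives $y(T)\ge e^{c_*}/A$. By Arzelà–Ascoli, a subsequence of $v_\delta$ converges as $\delta\to0$ to a solution $v$ of (17) on $(0,T]$, with $v(0)=0$ and $v(T)>0$.

Let $S_t=\operatorname{sgn}(\rho_{t+v(t)}-\rho_t)$. With the convention $1/0=\infty$, define
$$\psi(t,y)=\min\Big\{\frac1{\Phi(t,v(t))},\ 10A\Big\}\Big(S_t(y)-\int S_t\rho_t\Big).$$
This function is bounded and Borel, and
$$\int\psi(t,\cdot)\rho_t=0,\qquad \int\psi(t,\cdot)\rho_{t+v(t)}=v'(t)\in[0,1].$$
Choose a smooth Lipschitz function $F:\mathbb R\to[\frac12,3]$ with $F(z)=1+z$ on $[0,1]$. Then $a(t,\mu)=F(\int\psi(t,\cdot)\,d\mu)I$ and $b=0$ satisfy (A) and (X). With $\xi\sim\mu_0$, both
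$$\xi+\sqrt2\,W_t\qquad\text{and}\qquad\xi+\int_0^t\sqrt{2(1+v'(s))}\,dW_s$$
solve (1). Their laws at time $T$ differ, by (16).

### Part (b)

Take $0\ne\zeta\in C_c^\infty(\mathbb R^d)$ and put
$$u(t,x)=e^{-1/t}\zeta(x)\cos(x_1/t),\qquad \rho^1_t=g_{1+t},\qquad \rho_t^2=\rho_t^1+\Delta u(t).$$
All derivatives of $u$ tend to $0$ uniformly as $t\to0$. So on a short interval $[0,t_*]$, $\rho^2_t$ is a probability density that is bounded below on the support of $\zeta$. On this interval, $c=(\partial_tu-\Delta u)/\rho^2$ has bounded derivatives of all orders, and
$$\partial_t\rho^2=\Delta\big((1+c)\rho^2\big).$$
Decrease $t_*$ so that $|c|\le\frac12$. Then $\rho^2$ is the marginal flow of the diffusion with generator $(1+c)\Delta$ started from $g_1$.

Let $n(t)=\|\Delta u(t)\|_{L^1}$. Direct differentiation shows that, for $t_*$ small and $0<t\le t_*$,
$$\sup_x|c(t,x)|\le Ct^{-2}e^{-1/t}\le C'n(t). \tag{18}$$
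Choose a smooth Lipschitz function $F:\mathbb R\to[0,1]$ with $F(0)=0$ and $F(1)=1$. For $0<t\le t_*$ set
$$a(t,x,\mu)=\Big(1+c(t,x)\,F\Big(\frac1{n(t)}\int\operatorname{sgn}\Delta u(t,y)\,(\mu-\rho^1_t)(dy)\Big)\Big)I,$$
and set $a=I$ at all other times. This coefficient is uniformly elliptic and has bounded $x$-derivatives of all orders. Its flat derivative is bounded by (18).

On $(0,t_*]$ we have $a(t,x,\rho^1_t)=I$ and $a(t,x,\rho^2_t)=(1+c)I$. Hence $\rho^1$ and $\rho^2$, continued by the heat flow after $t_*$, are the marginal flows of two different solutions started from $g_1$. ∎

Corollary 4 follows from Theorems 2(c) and 3(a).
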